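# Bispectral duality without non-degeneracy and the Bethe algebras of tame Yangian modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukhin, Tarasov and Varchenko constructed a bispectral duality between non-degenerate spaces of quasi-polynomials and of quasi-exponentials. We extend it to all spaces of quasi-polynomials and show that it is an isomorphism of finite schemes. With no genericity assumption, we identify these schemes with the spectrum of a Gaudin model and with the spectrum of the XXX model on an arbitrary tame Yangian module. This proves the Mukhin–Tarasov–Varchenko conjecture on Bethe vectors for all $N,M$ and extends it to arbitrary highest weights. It also proves the cyclic vector conjecture of Ilin, Mashanova-Golikova and Rybnikov.

## 1. Introduction

### 1.1. Previous results

The main theorems of [MTV08] (Theorems 4.1 and 4.2) give a bijection between *non-degenerate* spaces of quasi-polynomials and of quasi-exponentials. A variant for "special" spaces corresponds to tensor products of symmetric powers. Conjecture 9.1 there says that dual special spaces give proportional Bethe vectors. It is proved there for $N=M=2$. The best later results that I know are the following.

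* Feigin, Rybnikov and Uvarov [FRU] proved that the trigonometric Gaudin and XXX generating operators agree on tensor products of symmetric powers; see also [MMRZZ]. This gives Conjecture 9.1 whenever the spectrum is simple.
* The Bethe algebra is known to be the ring of functions on a scheme of function spaces for Gaudin models on finite-dimensional modules [MTV09], and for XXX chains of vector representations [MTV14, CLV]. Lu [Lu] conjectured that such "perfect integrability" holds generally.
* Under genericity assumptions, maximality or cyclicity of the Bethe algebra is known for XXX chains of evaluation modules [RV] and for trigonometric Gaudin models [IKR].
* Ilin, Mashanova-Golikova and Rybnikov [IMR] proved that all Bethe subalgebras and their limits have cyclic vectors in a tame module whose parameters lie in an unspecified Zariski open set. They conjectured this for every tame module.

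### 1.2. The two schemes

Write $[r]=\{1,\dots,r\}$, $\theta=x\partial_x$ and $(\tau f)(u)=f(u+1)$. For complex numbers, $s\le t$ means $t-s\in\mathbb Z_{\ge0}$, and $s<t$ means $t-s\in\mathbb Z_{>0}$.

A *skew datum* is a pair $\alpha,\beta\in\mathbb C^N$ with a division of $[N]$ into consecutive blocks $I_1,\dots,I_n$ such that:

* $\alpha_j-\alpha_k\in\mathbb Z$ exactly when $j,k$ lie in the same block;
* $\alpha_j\le\beta_j$ for all $j$;
* $\alpha$ and $\beta$ strictly decrease on each block.

Put $N_i=|I_i|$, $d=\sum_j(\beta_j-\alpha_j)$ and $S_i=\{s:\min_{I_i}\alpha\le s\le\max_{I_i}\beta\}$.

A *datum* consists of a skew datum, distinct $z_1,\dots,z_m\in\mathbb C^*$ with chosen logarithms, integers $1\le M_a\le N$, and partitions $\nu^a$ with at most $M_a$ parts such that $\sum_a|\nu^a|=d$. Put $M=\sum M_a$ and $Z(x)=\prod_a(x-z_a)^{M_a}$.

A space *has exponents* $e_k$ at $z$ if it has a basis of the form $(x-z)^{e_k}+$ higher powers. It *has degrees* $e_k$ if it has a basis $x^{e_k}+$ lower powers. These conditions define Schubert cells. The same wording, for free modules, describes the points of the cells over a local Artinian algebra.

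Let $\mathcal V$ be the scheme of spaces $V=\bigoplus_iV_i$, with $V_i\subset\operatorname{span}\{x^s:s\in S_i\}$, defined by the following Schubert conditions:

* $V_i$ has exponents $(\alpha_j)_{j\in I_i}$ at $0$ and degrees $(\beta_j)_{j\in I_i}$;
* $V$ has exponents $\nu^a_k+N-k$, $k\in[N]$, at $z_a$.

Every finite-dimensional space spanned by quasi-polynomials $x^\lambda p(x)$ lies in $\mathcal V$ for some datum. It suffices to include its singular points among the $z_a$ and take $M_a=N$.

Let $\mathcal U$ be the scheme of spaces $U=\bigoplus_a z_a^uU_a$, where $U_a\subset\mathbb C[u]$ has degrees $\nu^a_k+M_a-k$, $k\in[M_a]$, such that for all $s\in\mathbb C$ and integers $\ell\ge0$,
$$\operatorname{rank}\bigl(U\ni f\mapsto(f(s),\dots,f(s+\ell-1))\bigr)\le M-r(s,\ell),\tag{R}$$
$$r(s,\ell)=\#\{j:\ \alpha_j<s,\ \ s+\ell\le\beta_j+M\}.$$
These conditions are imposed by the vanishing of minors. Only finitely many are nontrivial, and a negative bound makes $\mathcal U$ empty.

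Let $\bar D_V$ and $\bar D_U$ be the monic differential and difference operators, of orders $N$ and $M$, that annihilate $V$ and $U$. Put
$$D_V=x^NZ(x)\bar D_V,\qquad D_U=\prod_j(u-\beta_j)\,\bar D_U,$$
$$P_V=x^{-u}D_Vx^u,\qquad P_U=x^{-u}D_Ux^u .$$
A star denotes the formal adjoint of a differential operator.

**Theorem A.** *For every datum, $\mathcal V$ and $\mathcal U$ are finite schemes, and*
$$V\longmapsto U=\operatorname{span}\{\operatorname{Res}_{x=z_a}x^ug(x)\,dx:\ D_V^*g=0,\ a\in[m]\}$$
*is an isomorphism $\mathcal V\to\mathcal U$. It is characterized by the equality of polynomials $P_V=P_U$. That is, $D_V=\sum A_{lj}x^l\theta^j$ and $D_U=\sum A_{lj}u^j\tau^l$ with the same $A_{lj}$.*

Non-degeneracy in [MTV08] requires that the $\alpha_j$ of each block be consecutive, that no $x^{\beta_j}$ lie in $V$, and that the coefficients of $D_U$ have no common factor. Theorem A needs none of these. For consecutive $\alpha_j$, conditions (R) at $s=\max_{I_i}\alpha+1$ express the "discrete exponents" of that paper.

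### 1.3. The Bethe algebras

Let $\mathfrak g=\mathfrak{gl}_N$. Write $L[\gamma]$ for the simple module of highest weight $(\gamma_j-N+j)_j$, and $\operatorname{Sing}_\gamma$ for the singular vectors of that weight. Write $L_\nu$ for the simple module whose highest weight is a partition $\nu$. The evaluation $\mathfrak g[t]$-module at $z$ is $L(z)$. Put $e_{ij}(x)=\sum_{r\ge0}(e_{ij}t^r)x^{-r-1}$. The coefficients of the column determinant
$$\mathcal D=\operatorname{cdet}\bigl(\delta_{ij}\partial_x-e_{ij}(x)\bigr)$$
generate the commutative *Gaudin algebra* $\mathcal G\subset U(\mathfrak g[t])$, which commutes with $\mathfrak g$ [MTV06]. It acts on
$$\mathcal H_\nu=\operatorname{Sing}_\beta\bigl(L[\alpha](0)\otimes L_{\nu^1}(z_1)\otimes\dots\otimes L_{\nu^m}(z_m)\bigr).$$

For the Yangian $Y(\mathfrak{gl}_M)$ we follow [Mo]. Let $t_J(u)$, $J\subset[M]$, be the principal quantum minors. Let $\zeta=(\zeta_1,\dots,\zeta_M)$ list each $z_a$ exactly $M_a$ times. The *Bethe algebra* $\mathcal B(\zeta)$ is generated by the coefficients of
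$$T_k(u)=\sum_{|J|=k}\Bigl(\prod_{b\in J}\zeta_b\Bigr)t_J(u).$$

A skew diagram and a shift $h\in\mathbb C$ define a *skew module* [NT], [Mo, §8.5]. It has a basis indexed by the semistandard tableaux with entries in $[M]$. On a basis vector, $t_{[r]}(u)$ acts by $\prod\frac{u+h+c+1}{u+h+c}$, where the product is over the boxes with entry $\le r$ and $c$ is the content.

By [NT], tensor products of nonzero skew modules with shifts distinct modulo $\mathbb Z$ are simple. Up to the automorphisms $t_{bc}(u)\mapsto f(u)t_{bc}(u)$, they are exactly the *tame* modules: the finite-dimensional simple modules on which all $t_{[r]}(u)$ are diagonalizable.

Attach to the block $I_i$ the shifted skew diagram with one row for each $j\in I_i$, larger $j$ on top, in which row $j$ has $h+c=-\beta_j,\dots,-\alpha_j-1$. Let $\mathsf Y_M(\alpha,\beta)$ be the tensor product of these $n$ skew modules. Up to the above automorphisms, every tame module has this form. Adding blocks with $\alpha_j=\beta_j$ does not change the module, so $M_a\le N$ is no restriction.

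**Theorem B.** *For every datum, Howe duality identifies $\mathcal H_\nu$ with the space of $\bigoplus_a\mathfrak{gl}_{M_a}$-singular vectors of weight $(\nu^1,\dots,\nu^m)$ in $\mathsf Y_M(\alpha,\beta)$. This space is a free module of rank one over $\mathcal O(\mathcal V)=\mathcal O(\mathcal U)$, in such a way that, coefficient by coefficient,*
$$\bar D_V\ \text{ acts as }\ \mathcal D,\qquad \bar D_U\ \text{ acts as }\ \sum_{k=0}^M(-1)^kT_k(u)\tau^{M-k}.$$
*Thus $\mathcal G$ and $\mathcal B(\zeta)$ both have image $\mathcal O(\mathcal V)$. Every joint eigenspace is a line. These lines correspond bijectively to the points of $\mathcal V$ and to the points of $\mathcal U$, and dual spaces give the same line.*

**Corollary C.** *Conjecture 9.1 of [MTV08] holds for all $N$ and $M$.*

The algebras $\mathcal B(\zeta)$ with distinct $\zeta_b$ extend to a family $\mathcal B(X)$ indexed by $X\in\overline{M_{0,M+2}}$ [IR].

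**Theorem D** (the conjecture of [IMR]). *For every $X\in\overline{M_{0,M+2}}$, the algebra $\mathcal B(X)$ has a cyclic vector in every tame $Y(\mathfrak{gl}_M)$-module.*

For one block, the Gaudin half of Theorem B is the theorem of [MTV09]. We use that theorem, and also its idea of comparing a Weyl module with the Wronski map. Moving the blocks to far-apart integer positions is an idea from [IMR]; by itself it gives cyclicity only for generic parameters. The new step is to use these positions only to prove closed conditions, and then to get freeness at *every* parameter from the Auslander–Buchsbaum formula. Non-tame modules are not treated here.

## 2. Proof of Theorem A

Fix a local Artinian $\mathbb C$-algebra $\Lambda$ with maximal ideal $\mathfrak m$ and residue field $\mathbb C$. Polynomials, rational functions and series now have coefficients in $\Lambda$. Near $z_a$, powers of $x$ use the chosen logarithm.

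We construct a bijection $\mathcal V(\Lambda)\to\mathcal U(\Lambda)$ that is natural in $\Lambda$. This suffices. Indeed, $\mathcal V$ is finite by Proposition 3.2, whose proof does not use this section. Hence $\mathcal U$ is finite too, and finite schemes are determined by their points over such $\Lambda$.

We use two standard facts about Wronskians.

**(W1)** Suppose $D=\pm x^NZ\partial_x^N+\cdots$ annihilates functions $f_1,\dots,f_N$ with invertible Wronskian. Then $D^*$ annihilates the functions
$$\frac{\operatorname{Wr}(f_1,\dots,\widehat{f_j},\dots,f_N)}{x^NZ\,\operatorname{Wr}(f_1,\dots,f_N)}.$$
Their span is free of rank $N$ and depends only on the span of the $f_j$.

**(W2)** Take functions $z_a^uq(u)$ with $q$ monic and with distinct pairs $(a,\deg q)$. Suppose $r_a$ of them have base $z_a$. Their discrete Wronskian is $\prod z_a^{r_au}$ times a polynomial of degree $\sum\deg q-\sum\binom{r_a}2$ with leading coefficient in $\mathbb C^*$. For a basis of $U$ this degree is $d$.

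### 2.1. Symbols

Consider polynomials $P=\sum_{l=0}^Mx^lb_l(u)=\sum_{j=0}^NP_j(x)u^{N-j}$ satisfying:

* **(P1)** $b_M=\prod(u-\beta_j)$ and $b_0=Z(0)\prod(u-\alpha_j)$.
* **(P2)** $P_0=Z$, and $(x-z_a)^{M_a-j}$ divides $P_j$ for $j<M_a$.

Put $D=\sum x^lb_l(\theta)$ and $\hat D=\sum b_l(u)\tau^l$, so that $Dx^u=\hat Dx^u=Px^u$. With $y=x-z_a$, condition (P2) gives
$$Dy^e=\chi_a(e)\,y^{e-N+M_a}+\text{higher powers},$$
where $\chi_a$ is a polynomial of degree $N$ with leading coefficient in $\mathbb C^*$. The last condition is:

* **(P3)** $\chi_a(e)$ is a nonzero complex multiple of $\prod_{k=1}^N(e-\nu_k^a-N+k)$.

Let $q$ have degree $e$ and leading coefficient $c$. Then $z_a^uq(u)=\mu(x^u)$ for a unique linear combination $\mu$ of derivatives at $z_a$. Its top term is $cz_a^e\partial_x^e$. Since $\hat D\mu(x^u)=\mu(Dx^u)$, the equation $\hat D(z_a^uq)=0$ is equivalent to $\mu\circ D=0$. Evaluating on $y^{e+N-M_a}$ shows that, under (P2),
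$$\hat D(z_a^uq)=0\ \Longrightarrow\ c\,\chi_a(e+N-M_a)=0.\tag{1}$$

### 2.2. From $V$ to $U$

Let $V\in\mathcal V(\Lambda)$. Computing with bases adapted to $0$, $\infty$ and the $z_a$ shows that its Wronskian is a unit times a power of $x$ times $\prod(x-z_a)^{|\nu^a|}$.

The coefficient of $\partial_x^{N-j}$ in $\bar D_V$ is a minor of $(f_k^{(l)})_{0\le l\le N}$ divided by the Wronskian. So it is rational, is $O(x^{-j})$ at $0$ and $\infty$, has a pole of order at most $j$ at $z_a$, and has no other poles.

The pole order at $z_a$ is also at most $M_a$. Indeed, in each term of the minor, the $M_a$ functions with the largest exponents are differentiated at most $N+(N-1)+\dots+(N-M_a+1)$ times in total. So the term has order at least $|\nu^a|-M_a$.

Hence $P_V$ is a polynomial satisfying (P2). Applying $D=D_V$ to the adapted bases gives (P1) and (P3).

Let $V^\dagger=\bigoplus V_i^\dagger$ be the solution space of $D^*$ given by (W1). An element of $V_i^\dagger$ is $x^{-\alpha_j}$, $j\in I_i$, times a rational function with poles only at $0$, $\infty$ and the $z_a$. Comparing leading terms, we find:

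* $V_i^\dagger$ has exponents $-\alpha_j-1$ at $0$ and degrees $-\beta_j-M-1$, for $j\in I_i$;
* $V^\dagger$ has exponents $k-1-\nu^a_k-M_a$, $k\in[N]$, at $z_a$.

The last exponents are negative exactly for $k\le M_a$. So the residues at $z_a$ form a module $z_a^uU_a$ with the required degrees. Moreover,
$$\hat D\operatorname{Res}x^ug\,dx=\operatorname{Res}(Dx^u)g\,dx=\operatorname{Res}x^u(D^*g)\,dx=0.$$
Therefore $P_U=P_V$.

It remains to check (R). Let $r=r(s,\ell)>0$, and let $I_i$ be the block in the class of $s$ modulo $\mathbb Z$. For $g\in V_i^\dagger$ put $\hat g(u)=\sum_a\operatorname{Res}_{z_a}x^ug\,dx\in U$.

Let $G'\subset V_i^\dagger$ consist of the elements of order $\ge-s$ at $0$, and $G''$ of those of degree $\le-s-\ell-1$. Both are free direct summands. Their ranks count the $j\in I_i$ with $\alpha_j<s$ and with $s+\ell\le\beta_j+M$, respectively. These form a final and an initial segment of $I_i$, so
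$$\operatorname{rk}G'-\operatorname{rk}(V_i^\dagger/G'')=r.$$
For $g\in G'$ and $s\le k<s+\ell$, the residue theorem gives $\hat g(k)=-\operatorname{Res}_\infty x^kg\,dx$. The right side vanishes on $G''$. So these values factor through the map $G'\to V_i^\dagger/G''$.

By row and column operations, this map is the direct sum of an isomorphism and a map $G_0=\Lambda^{r'}\to\Lambda^{r'-r}$ that vanishes modulo $\mathfrak m$. Modulo $\mathfrak m$, the map $g\mapsto\hat g$ is injective on $G_0$. For if $\hat g=0$, then $g$ has no pole at any $z_a$, and $x^sg$ is a polynomial of negative degree.

Thus $G_0$ embeds as a direct summand of $U$. The evaluation map in (R) therefore factors through a free module of rank $(M-r')+(r'-r)=M-r$. This proves (R).

### 2.3. From $U$ to $V$

Let $U\in\mathcal U(\Lambda)$ have basis $f_1,\dots,f_M$ as in (W2). For $k\in\mathbb C$ put
$$c(k)=r(k,M)=\#\{j:\alpha_j<k\le\beta_j\},\qquad v_k=(f_i(k+\varepsilon))_i\in\Lambda[[\varepsilon]]^M.$$
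Let $F_k$ be the matrix with columns $v_k,\dots,v_{k+M-1}$. Its determinant is the discrete Wronskian $\operatorname{Wr}_U(k+\varepsilon)$.

*The Wronskian.* Modulo $\mathfrak m$, the order of $\operatorname{Wr}_U$ at $k$ is at least the corank of $F_k|_{\varepsilon=0}$, which is at least $c(k)$. Since $\sum_kc(k)=d$, both inequalities are equalities by (W2).

Hence $F_k$ is equivalent over $\Lambda[[\varepsilon]]$ to $\operatorname{diag}(1_{M-c(k)},F')$. Condition (R) gives $F'=\varepsilon F''$, and the order of the determinant modulo $\mathfrak m$ shows that $F''$ is invertible. So
$$F_k\sim\operatorname{diag}(1_{M-c(k)},\,\varepsilon1_{c(k)}),\qquad \operatorname{Wr}_U=\text{const}\cdot\prod_az_a^{M_au}\prod_k(u-k)^{c(k)}.\tag{2}$$

*The symbol.* By (2), the column span of $F_k$ contains $\varepsilon\Lambda[[\varepsilon]]^M$. The coefficients of $\bar D_U$ at $u=k+\varepsilon$ express $v_{k+M}$ through these columns. So they have at most simple poles.

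If $k$ is not one of the $\beta_j$, then $r(k,M+1)=c(k)$. By (R) and (2), $v_{k+M}$ then lies in the column span modulo $\varepsilon$, hence in the column span. So there is no pole at $k$. Thus $P_U$ is a polynomial. Condition (P1) follows from (2) and
$$b_0/b_M=(-1)^M\operatorname{Wr}_U(u+1)/\operatorname{Wr}_U(u).$$

For (P2), factor $\bar D_U=(\tau-\rho_M)\cdots(\tau-\rho_1)$. Here $\rho_i=h_i(u+1)/h_i(u)$, and $h_i$ is the ratio of the discrete Wronskians of $f_1,\dots,f_i$ and of $f_1,\dots,f_{i-1}$. By (W2), $\rho_i=z_a+O(u^{-1})$ when $f_i$ has base $z_a$.

Let $\mathcal I_e$ be the set of series $\sum_{j\ge0}u^{-j}Q_j(\tau)$ in which $(\tau-z_a)^{e-j}$ divides $Q_j$ for $j<e$. We have
$$(\tau-z_a)u^{-j}=(u+1)^{-j}(\tau-z_a)+z_a\bigl((u+1)^{-j}-u^{-j}\bigr).$$
So left multiplication by $\tau-\rho_i$ preserves $\mathcal I_e$, and maps it into $\mathcal I_{e+1}$ when $f_i$ has base $z_a$. Hence $\bar D_U\in\mathcal I_{M_a}$, and its $u^0$-term is $Z(\tau)$. This gives (P2).

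By (1), $\chi_a$ vanishes at $\nu_k^a+N-k$ for $k\le M_a$. It vanishes at $e=0,\dots,N-M_a-1$ because $Dy^e$ has no pole. This gives (P3).

*Absence of logarithms.* Let $k=\alpha_j$. Then $r(k+1,M-1)=c(k)+1$. Consider the evaluation of $U$ at $k+1,\dots,k+M-1$. By (2) its rank modulo $\mathfrak m$ is at least $M-c(k)-1$, and by (R) all larger minors vanish. So its kernel is a free summand of rank $c(k)+1$. By (2) again, this kernel contains some $f$ with $f(k)=1$. Put
$$g_j=\sum_{s\le\alpha_j}f(s)\,x^{-s-1}.$$

A series $\sum\varphi(s)x^{-s-1}$ is killed by $D^*$ exactly when $\sum_lb_l(s)\varphi(s+l)=0$ for all $s$. For $g_j$, this equation is trivial when $s>\alpha_j$. When $s=\alpha_j$, it follows from $b_0(\alpha_j)=0$. When $s<\alpha_j$, it is $(\hat Df)(s)=0$, by the choice of $f$. Thus $D^*g_j=0$.

Since $f$ is a sum of quasi-exponentials, $x^{\alpha_j+1}g_j$ is a rational function. Its value at $0$ is $1$, so $g_1,\dots,g_N$ have invertible Wronskian. Applying (W1) to $D^*$ gives a module $V=\bigoplus V_i$ of solutions of $D$. Each $V_i$ is free of rank $N_i$ and consists of rational functions times $x^{\alpha_j}$, $j\in I_i$.

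The lowest power of $x-z_a$ in a nonzero element of $V$ is a root of $\chi_a$. So taking the coefficients at the $N$ roots is an injection $V\to\Lambda^N$. It is a bijection by counting dimensions over $\mathbb C$. Hence $V$ has the exponents in (P3).

The same argument with $b_0$ and $b_M$ gives the exponents of $V_i$ at $0$ and its degrees. There are no poles at nonsingular points of $D$. Therefore $V\in\mathcal V(\Lambda)$ and $P_V=P_U$.

### 2.4. Conclusion

Both constructions preserve $P$. The module $V$ is the module of quasi-polynomial solutions of $D$, so $P$ determines $V$.

The polynomial $P$ also determines $U$. Suppose $\hat D(z_a^uq)=0$. Subtract an element of $U_a$ so that $q$ has no terms of degree $\nu_k^a+M_a-k$. Then (1) and (P3) force $q=0$. So the two constructions are mutually inverse. ∎

## 3. The Gaudin spectrum

Write
$$x^{N-u}\mathcal Dx^u=\sum_{k,l}\Phi_{kl}x^{-k}u^l,\qquad x^{N-u}\bar D_Vx^u=\sum_k\phi_k(u)x^{-k}=\sum_{k,l}\phi_{kl}x^{-k}u^l.$$
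The $\Phi_{kl}$ generate $\mathcal G$. We use the following result.

**Theorem** ([MTV09]). *Let $\gamma,\gamma'$ be strictly decreasing $N$-tuples of nonnegative integers with $\sum(\gamma'_j-\gamma_j)=\sum|\nu^a|$. Let $\Omega$ be the scheme-theoretic intersection of the Schubert cells of spaces of polynomials with exponents $\gamma$ at $0$, exponents $\nu_k^a+N-k$ at $z_a$, and degrees $\gamma'$. Then $\phi_{kl}\mapsto\Phi_{kl}$ identifies $\mathcal O(\Omega)$ with the image of $\mathcal G$ on $\operatorname{Sing}_{\gamma'}(L[\gamma](0)\otimes\bigotimes_aL_{\nu^a}(z_a))$. This space has dimension $\dim\mathcal O(\Omega)$.*

### 3.1. A family of modules

Let $\mathfrak l=\bigoplus\mathfrak{gl}_{N_i}$. Call $\gamma$ *block-dominant* if it strictly decreases on each block. Let $L_{\mathfrak l}[\gamma]$ be the simple $\mathfrak l$-module with the same highest weight as $L[\gamma]$. Let $\Delta[\gamma]$ be the parabolic Verma module induced from it.

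**Lemma 3.1.** *If $\gamma\in\alpha+\mathbb Z^N$ is block-dominant, then $\Delta[\gamma]=L[\gamma]$. For a finite-dimensional polynomial $\mathfrak g$-module $F$, the module $L[\gamma]\otimes F$ is a direct sum of modules $L[\gamma']$ with multiplicities $[L_{\mathfrak l}[\gamma]\otimes F:L_{\mathfrak l}[\gamma']]$.*

*Proof.* Distinct block-dominant elements of $\alpha+\mathbb Z^N$ are not permutations of each other, so they give distinct central characters. Every singular vector of $\Delta[\gamma]$ has an $\mathfrak l$-dominant weight. Hence $\Delta[\gamma]$ is simple.

The module $\Delta[\gamma]\otimes F$ has a filtration by the $\Delta[\gamma']$ with the stated multiplicities. It splits by central characters and because simple modules have no self-extensions in category $\mathcal O$. ∎

Let $A\subset\mathbb C^n$ be the set of $w$ for which the sets $S_i+w_i$ are pairwise disjoint. It is the complement of finitely many hyperplanes, and $0\in A$. Write $\gamma+w$ for the result of adding $w_i$ on the block $I_i$.

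Let $F$ be a finite-dimensional $\mathfrak g[t]$-module that is polynomial of degree $d$ over $\mathfrak g$. Take the $\mathfrak n_-$-coinvariants of $\Delta[\alpha+w](0)\otimes F$. Let $\mathcal H_w(F)$ be their component whose weight is the highest weight of $L[\beta+w]$.

By PBW, $\mathcal H_w(F)$ is a fixed weight space of the $(\mathfrak n_-\cap\mathfrak l)$-coinvariants of $L_{\mathfrak l}[\alpha]\otimes F$. So it is exact in $F$ and independent of $w$ as a vector space. The $\Phi_{kl}$ act on it by matrices polynomial in $w$.

Let $A_0\subset A$ consist of the $w$ for which all $S_i+w_i$ lie in $\mathbb Z_{\ge0}$ and all gaps $\min(S_i+w_i)-\max(S_{i+1}+w_{i+1})$ are sufficiently large. The set $A_0$ is Zariski dense. As $\mathcal G$-modules,
$$\mathcal H_w(F)\cong\operatorname{Sing}_{\beta+w}\bigl(L[\alpha+w](0)\otimes F\bigr)\qquad\text{for }w\in A_0\cup\{0\}.\tag{3}$$
For $w=0$ this follows from Lemma 3.1. For $w\in A_0$, the module $L[\alpha+w]$ is finite-dimensional, and the kernel of $\Delta[\alpha+w]\to L[\alpha+w]$ lies in weights too low to contribute. In both cases, complete reducibility identifies coinvariants with singular vectors.

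### 3.2. A family of Wronski maps

Let $R$ be the variety of spaces $\bigoplus V_i$ satisfying only the conditions at $0$ and $\infty$. It is a product of open Richardson varieties, so it is smooth and irreducible of dimension $d$. Let $\bar R$ be its closure in the product of Grassmannians.

Index the products of Plücker coordinates, one from each factor, by block-dominant $\gamma$, and call them $p_\gamma$. On $\bar R$ they vanish unless $\alpha\le\gamma\le\beta$ entrywise. Also $R=\{p_\alpha p_\beta\ne0\}\subset\bar R$, so $R$ is affine.

For $(V,w)\in\bar R\times A$, the space $V^w=\bigoplus x^{w_i}V_i$ has dimension $N$. Its Wronskian is a power of $x$ times the nonzero polynomial
$$\sum_\gamma p_\gamma\operatorname{Van}(\gamma+w)\,x^{\sum_j(\gamma_j-\alpha_j)}.\tag{4}$$
The Vandermonde determinants $\operatorname{Van}(\gamma+w)$ are units on $A$. So (4) defines a projective morphism $\bar R\times A\to\mathbb P^d\times A$.

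Let $B=(\mathbb C^*)^d/\mathfrak S_d\subset\mathbb P^d$ be the variety of monic polynomials of degree $d$ with nonzero constant term. The preimage of $B\times A$ is exactly $R\times A$. Hence
$$\pi:R\times A\to B\times A,\qquad(V,w)\mapsto(W,w),$$
is proper, where $W$ is the monic multiple of (4). Since $R\times A$ is affine, $\pi$ is finite. Since both varieties are smooth and irreducible of dimension $d+n$, it is flat.

The coefficients $\phi_{kl}$ of $V^w$ are regular functions on $R\times A$. Indeed, $\sum\phi_k(u)x^{-k}$ is a quotient with denominator (4). Its numerator is (4) with the factors $\prod_j(u-(\gamma+w)_j)$ inserted. In particular, $\phi_0(u)=\prod_j(u-(\beta+w)_j)$.

The space $V_i$ has a unique basis $\sum_{s\le\beta_j}c_{js}x^s$, $j\in I_i$, with $c_{j\beta_k}=\delta_{jk}$. The differential equation gives
$$\sum_{k\ge0}\phi_k(s+k+w_i)\,c_{j,s+k}=0.$$
If $s\in S_i$ is not one of the $\beta_k$, then $\phi_0(s+w_i)$ is a unit on $A$. So all $c_{js}$, and hence $W(0)$, are polynomials in the $\phi_{kl}$ over $\mathcal O(A)$. Since $\mathcal O(R)$ is generated by the $c_{js}$ and $p_\beta/p_\alpha$,
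$$\mathcal O(R\times A)\text{ is generated over }\mathcal O(A)\text{ by the }\phi_{kl}\text{ and }W(0)^{-1}.\tag{5}$$
In particular, the $\phi_{kl}$ separate the points of $R\times\{0\}$ and generate the ring of functions on any finite subscheme of it.

### 3.3. Relations and dimension

At a point $z_a$, the Wronskian of $V^w$ vanishes to order at most $d$. So all exponents are less than $N+d$. After rescaling $x^{w_i}$ by $z_a^{-w_i}$, Taylor expansion gives a morphism
$$R\times A\to\operatorname{Gr}\bigl(N,\mathbb C[x]/(x-z_a)^{N+d}\bigr).$$
Let $\widetilde{\mathcal V}\subset R\times A$ be the intersection over $a$ of the preimages of the closed Schubert varieties for $\nu^a$. Since $\sum|\nu^a|=d$, each of its points maps to the open cells and has $W=\prod(x-z_a)^{|\nu^a|}$. Its fibre over $w=0$ is $\mathcal V$.

**Proposition 3.2.** *Let $F=\bigotimes_aL_{\nu^a}(z_a)$. For every $w\in A$, the fibre $\widetilde{\mathcal V}_w$ is a finite local complete intersection of length $\dim\mathcal H_w(F)$. The assignment $\phi_{kl}\mapsto\Phi_{kl}$ makes $\mathcal H_w(F)$ an $\mathcal O(\widetilde{\mathcal V}_w)$-module.*

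*Proof.* Since $\pi$ is finite, $\widetilde{\mathcal V}$ is finite over $A$. The Schubert cells are smooth of codimensions $|\nu^a|$, so $\widetilde{\mathcal V}$ is locally defined by $d$ equations in $R\times A$. It is therefore empty or Cohen–Macaulay of pure dimension $n$. In either case it is flat over $A$. Its fibres are local complete intersections of constant length.

Let $w\in A_0$, and consider a space of polynomials with exponents $\alpha+w$ at $0$ and degrees $\beta+w$. Its elements of order $\ge\min(S_i+w_i)$ form a subspace of dimension $N_1+\dots+N_i$. Those of degree $\le\max(S_i+w_i)$ form a subspace of dimension $N_i+\dots+N_n$. These subspaces meet in dimension at least $N_i$, so the space has the form $V^w$.

Thus $V\mapsto V^w$ identifies $R$ with the smooth intersection of the Schubert cells at $0$ and $\infty$. It identifies $\widetilde{\mathcal V}_w$ with the scheme $\Omega$ of [MTV09]. Together with (3), this gives the length.

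On $\widetilde{\mathcal V}$, the function $W(0)$ is a nonzero constant plus a nilpotent. So by (5), the $\phi_{kl}$ generate $\mathcal O(\widetilde{\mathcal V})$ over $\mathcal O(A)$. Take a relation among them and substitute the $\Phi_{kl}$. The result is a matrix of regular functions on $A$. It vanishes on the dense set $A_0$ by [MTV09], so it is zero. ∎

### 3.4. Freeness

Consider the Weyl module
$$\mathcal W=\bigl((\mathbb C^N)^{\otimes d}\otimes\mathbb C[t_1^{\pm1},\dots,t_d^{\pm1}]\bigr)^{\mathfrak S_d},$$
on which $gt^k$ acts as $\sum_rg^{(r)}t_r^k$. As a $\mathfrak g$-module, it is a finite sum of modules $L_\mu$ tensored with finitely generated projective $\mathcal O(B)$-modules. Write $\mathcal W_b$ for its fibre at $b\in B$. The spaces $\mathcal H_w(\mathcal W_b)$ are then the fibres of a vector bundle $\mathcal M$ on $B\times A$, on which $\mathcal G$ acts.

**Proposition 3.3.** *Via $\phi_{kl}\mapsto\Phi_{kl}$, the module $\mathcal M$ is locally free of rank one over $\mathcal O(R\times A)$.*

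*Proof.* Suppose $b$ has distinct roots $t_1,\dots,t_d$. Then $\mathcal W_b=\bigotimes_r\mathbb C^N(t_r)$. The scheme $\pi^{-1}(b,w)$ is $\widetilde{\mathcal V}_w$ for the points $t_r$ and one-box partitions, because the Schubert divisor at $t_r$ has equation $W(t_r)=0$. By Proposition 3.2, the rank of $\mathcal M$ equals $\deg\pi$.

By the same proposition, every relation among the $\phi_{kl}$ over $\mathcal O(B\times A)$ kills these fibres of $\mathcal M$. Such points $(b,w)$ are dense, so every relation kills $\mathcal M$. By (5), $\mathcal M$ is an $\mathcal O(R\times A)$-module.

Take a closed point of $R\times A$ in the support of $\mathcal M$. A regular system of parameters at its image in $B\times A$ is a regular sequence on the stalk of $\mathcal M$, because $\mathcal M$ is projective over $\mathcal O(B\times A)$. So the stalk has depth $d+n$ over a regular local ring of dimension $d+n$. By the Auslander–Buchsbaum formula it is free.

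Since $R\times A$ is connected, the rank is constant. It equals $\operatorname{rk}_{B\times A}\mathcal M/\deg\pi=1$. ∎

**Proposition 3.4.** *The space $\mathcal H_\nu$ is free of rank one over $\mathcal O(\mathcal V)$, and every joint eigenspace is a line.*

*Proof.* Take $b=\prod(x-z_a)^{|\nu^a|}$. The traces of an element of $U(\mathfrak g[t])$ on the fibre of $\mathcal W$ at $\prod(x-t_r)$ and on $\bigotimes\mathbb C^N(t_r)$ are regular functions of the $t_r$. They agree for distinct $t_r$, hence always.

So $\mathcal W_b$ has the same composition factors as $\bigotimes_a(\mathbb C^N)^{\otimes|\nu^a|}(z_a)$. These are the simple modules $\bigotimes L_{\mu^a}(z_a)$ with $|\mu^a|=|\nu^a|$. By exactness and (3), $\mathcal H_0(\mathcal W_b)$ has a $\mathcal G$-stable filtration with quotients $\mathcal H_\mu$.

Fix a point $V\in\mathcal V$, and pass to generalized eigenspaces for $\Phi_{kl}\mapsto\phi_{kl}(V)$. By Proposition 3.3, that of $\mathcal H_0(\mathcal W_b)$ is the local ring of $\pi^{-1}(b,0)$ at $V$. This is a nonzero cyclic $\mathcal G$-module.

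For $\mu\ne\nu$, the generalized eigenspace in $\mathcal H_\mu$ is zero. This follows from Proposition 3.2, because the $\phi_{kl}$ determine $V$ and hence its exponents. So the top nonzero quotient of the filtration is the generalized eigenspace in $\mathcal H_\nu$, which is therefore cyclic.

This holds for every $V$, so $\mathcal H_\nu$ is a cyclic $\mathcal O(\mathcal V)$-module. It is free because the dimensions agree. Finally, the local rings of $\mathcal V$ are Artinian complete intersections, so their socles are one-dimensional. These socles are the joint eigenspaces. ∎

## 4. The Yangian side

The operator identity of this section is a variant of those in [MTVc, FRU]. As in [FRU], the Yangian acts through Olshanski's homomorphism. We give a direct proof in the form we need.

Let $\mathcal P=\mathbb C[y_{bi}:b\in[M],\,i\in[N]]$. Put $\partial_{bi}=\partial/\partial y_{bi}$ and $e^{(b)}_{ij}=y_{bi}\partial_{bj}$. For $J\subset[M]$, let $\mathcal P_J$ consist of the polynomials in the rows $b\in J$.

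Let $K$ be a $\mathfrak g$-module with generators $E_{ij}$. On $K\otimes\mathcal P$ put
$$E^J_{ij}=E_{ij}+\sum_{b\in J}e_{ij}^{(b)},\qquad C_J(u)=\operatorname{cdet}\bigl(\delta_{ij}(u-N+j)-E^J_{ij}\bigr).$$
This is the central Capelli element for the action $E^J$. Its value on $L[\gamma]$ is $\prod(u-\gamma_j)$. Let $\mathfrak g[t]$ act by $e_{ij}(x)=E_{ij}/x+\sum_be^{(b)}_{ij}/(x-\zeta_b)$.

**Lemma 4.1.** *On $K\otimes\mathcal P$,*
$$Z(x)\,x^{N-u}\mathcal Dx^u=\sum_{J\subset[M]}x^{|J|}\prod_{b\notin J}(-\zeta_b)\;C_J(u).$$

*Proof.* Let $s_b(x)$ be any functions with $\theta s_b=s_b-s_b^2$. Take Grassmann variables $\xi_1,\dots,\xi_N$, and put
$$\eta_b=\sum_i\xi_iy_{bi},\qquad\omega_j=x^{-1}\Bigl(\xi_j\theta-\sum_i\xi_iE_{ij}-\sum_bs_b\eta_b\partial_{bj}\Bigr).$$
Write $s_J$ and $\eta_J$ for ordered products over $J$. We claim that
$$\omega_{j+1}\cdots\omega_Nx^u=x^{u-N+j}\sum_Js_J\eta_JQ_J,$$
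with operators $Q_J$ that do not depend on $x$ or on the choice of the $s_b$.

Use descending induction, and apply $x\omega_j$ to one summand. The only terms not of the required form contain $s_bs_J$ with $b\in J$. Up to the common power of $x$, they are
$$-s_bs_J\,\xi_j\eta_JQ_J\qquad\text{and}\qquad-s_bs_J\,\eta_b\partial_{bj}\eta_JQ_J.$$
They cancel because $\eta_b\partial_{bj}\eta_b=-\xi_j\eta_b$. This proves the claim.

So the coefficient of $\xi_1\cdots\xi_N$ in $x^{N-u}\omega_1\cdots\omega_Nx^u$ is a fixed multi-affine polynomial in the $s_b$. When $s$ is the constant indicator vector of $J$, it equals $C_J(u)$. Hence it is
$$\sum_J\prod_{b\in J}s_b\prod_{b\notin J}(1-s_b)\,C_J(u).$$
Now take $s_b=x/(x-\zeta_b)$. ∎

Let $G_{pq}$ be the generators of $\mathfrak{gl}_{N+M}$, and write $b'=N+b$. Let $G_{ij}$ act on $K$ by $-E_{ji}-N\delta_{ij}$, and let $G_{ib'}$ and $G_{b'c'}$ act by zero. The induced $\mathfrak{gl}_{N+M}$-module is $K\otimes\mathcal P$, with
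$$G_{b'i}=y_{bi},\qquad G_{b'c'}=\sum_iy_{bi}\partial_{ci},\qquad G_{ij}=-E^{[M]}_{ji}-N\delta_{ij}.$$

By [Mo, §1.11], there is a homomorphism $\psi_N:Y(\mathfrak{gl}_M)\to Y(\mathfrak{gl}_{N+M})$ whose image commutes with $Y(\mathfrak{gl}_N)$ and which satisfies
$$\psi_N(t^{(1)}_{bc})=t^{(1)}_{b'c'},\qquad\psi_N(t_J(u))=t_{[N]}(u+N)^{-1}\,t_{[N]\cup J'}(u+N).\tag{6}$$
Compose it with the evaluation map $t_{pq}(u)\mapsto\delta_{pq}+G_{pq}/u$. This gives an action of $Y(\mathfrak{gl}_M)$ on $K\otimes\mathcal P$ that commutes with $E^{[M]}$.

**Lemma 4.2.** *The minor $t_J(u)$ acts as $C_{[M]}(u)^{-1}C_{[M]\setminus J}(u)$.*

*Proof.* For $S\subset[N+M]$, let $\mathsf C_S(v)$ be the image of $v(v-1)\cdots(v-|S|+1)\,t_S(v)$. It is the column determinant of $(G_{pq})_{p,q\in S}+\operatorname{diag}(v,v-1,\dots)$, and it is central in $U(\mathfrak{gl}_S)$. Comparing eigenvalues on finite-dimensional simple modules gives $\mathsf C_{[N]}(u+N)=C_{[M]}(u)$.

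For $b\in J$, all $G_{pb'}$ kill $K\otimes\mathcal P_{[M]\setminus J}$, since that space has degree zero in row $b$. Expanding the last $|J|$ columns shows that on this space
$$\mathsf C_{[N]\cup J'}(u+N)=u(u-1)\cdots(u-|J|+1)\,C_{[M]\setminus J}(u).$$
Both sides commute with $y_{bi}$ for $b\in J$, so the equality holds on all of $K\otimes\mathcal P$. Now apply (6). ∎

**Lemma 4.3.** *As a $Y(\mathfrak{gl}_M)$-module, $\operatorname{Sing}_\beta(L[\alpha]\otimes\mathcal P)\cong\mathsf Y_M(\alpha,\beta)$.*

*Proof.* Tensor $L[\alpha]$ successively with the rows $M,M-1,\dots,1$. By Lemma 3.1 and the Pieri rule, the left side has a basis indexed by chains $\beta=\gamma^0,\gamma^1,\dots,\gamma^M=\alpha$. Here $\gamma^{r-1}_j\ge\gamma^r_j$, and $\gamma_j^r>\gamma^{r-1}_{j+1}$ whenever $j,j+1$ lie in one block. By Lemma 4.2, on this basis
$$t_{[r]}(u)=\prod_j\frac{u-\gamma^r_j}{u-\beta_j}.\tag{7}$$

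Put the entry $r$ in the boxes of row $j$ with $\gamma^r_j<-(h+c)\le\gamma_j^{r-1}$. This is a bijection between chains and tuples of semistandard tableaux. It turns (7) into the product of the eigenvalues in §1.3.

So the two modules have the same dimension and the same $\mathfrak{gl}_M$-weights. If they are nonzero, their top weight spaces are lines, given by filling every column with $1,2,3,\dots$. These lines have the same Yangian highest weight. Hence the simple module $\mathsf Y_M(\alpha,\beta)$ is a subquotient of the left side, and equals it by dimension. ∎

**Proof of Theorem B.** By Howe duality, the $\bigoplus\mathfrak{gl}_{M_a}$-singular vectors of weight $\nu$ in $\mathcal P$ form the $\mathfrak g[t]$-module $\bigotimes L_{\nu^a}(z_a)$. With Lemma 4.3, this gives the first assertion. By Lemmas 4.1 and 4.2, on $\mathcal H_\nu$ we have
$$Z(x)\,x^{N-u}\mathcal Dx^u=\prod_j(u-\beta_j)\sum_k(-1)^kT_k(u)\,x^{M-k}.$$
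The left side is the action of $P_V$, and $P_V=P_U$ by Theorem A. This identifies the action of $\bar D_U$. The remaining assertions follow from Proposition 3.4. ∎

## 5. Proof of Corollary C

The conjecture concerns the case $N_i=M_a=1$, $\nu^a=(m_a)$ and $\beta-\alpha=(n_1,\dots,n_N)$. The parameter $\boldsymbol\lambda$ of [MTV08, §9] is our $\beta$, and the special transform of that paper is the map in Theorem A.

Here $L[\alpha]$ is a simple Verma module. Taking the coefficient of its highest vector gives a map
$$\iota:\operatorname{Sing}_\beta(L[\alpha]\otimes\mathcal P)\to S^{n_1}\mathbb C^M\otimes\dots\otimes S^{n_N}\mathbb C^M\subset\mathcal P.$$
It is injective because $L[\alpha]$ is simple, and bijective by Lemma 3.1. On the target, let $(t_{bc}(u))$ act in the standard way, as the matrix product over $i=1,\dots,N$ of $\bigl(\delta_{bc}+y_{bi}\partial_{ci}/(u-\beta_i)\bigr)$.

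We check that $\iota$ is a map of Yangian modules. Since $\operatorname{gr}Y(\mathfrak{gl}_M)=U(\mathfrak{gl}_M[t])$, the Yangian is generated by $\mathfrak{gl}_M$, by $t_{11}^{(2)}$ and by the quantum determinant. The map $\iota$ commutes with $\mathfrak{gl}_M$. The quantum determinant is $\prod(u-\alpha_j)/(u-\beta_j)$ on both sides.

For $t_{11}^{(2)}$, let $e$ be the degree in the first row. By (7),
$$t^{(2)}_{11}=\tfrac12\Bigl(e^2+\sum\beta_j^2-\sum(\gamma^1_j)^2\Bigr).$$
The Casimir element $\sum E_{ij}E_{ji}$ acts on $L[\gamma]$ by $\sum\gamma_j^2-(N-1)\sum\gamma_j+\text{const}$. On the first row it acts by $e(e+N-1)$. It follows that $t^{(2)}_{11}=\sum_{i,j}e^{(1)}_{ij}E^{[M]}_{ji}$.

On singular vectors the terms with $j<i$ vanish. So under $\iota$ this operator becomes
$$\sum_i(\beta_i-N+i)e^{(1)}_{ii}+\sum_{i<j}\sum_be^{(1)}_{ij}e^{(b)}_{ji}=\sum_i\beta_iy_{1i}\partial_{1i}+\sum_{i<j}\sum_by_{1i}\partial_{bi}\,y_{bj}\partial_{1j}.$$
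This is $t_{11}^{(2)}$ on the target.

The Gaudin Bethe vector $\omega^{\mathfrak G}$ of [MTV08] is the image under $\iota$ of the rational Gaudin Bethe vector in $L[\alpha](0)\otimes\bigotimes L_{(m_a)}(z_a)$; see [MaV]. By the main theorems of [MTV06]:

* that vector is singular, and $\mathcal D$ acts on it by the factorized operator $\bar D_V$ of [MTV08, Theorem 6.1];
* $\sum(-1)^kT_k(u)\tau^{M-k}$ acts on the XXX Bethe vector $\omega^{\mathfrak X}$ by the factorized operator $\bar D_U$ of [MTV08, Theorem 6.2].

If $V$ and $U$ are dual, Theorem B puts $\omega^{\mathfrak G}$ and $\omega^{\mathfrak X}$ in the same line of $\mathcal P$. ∎

## 6. Proof of Theorem D

We use two published results.

1. By [IR], after renumbering the marked points there are $1\le r\le M$ and $\zeta\in(\mathbb C^*)^r$, with multiplicities $M_a$, such that $\mathcal B(X)$ contains:
   * $\mathcal B(\zeta)\subset Y(\mathfrak{gl}_r)$;
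   * a limit shift of argument subalgebra $\mathcal A_a\subset U(\mathfrak{gl}_{M_a})$ for each $a$;
   * $\psi_r(\mathcal B(X'))$ for some $X'\in\overline{M_{0,M-r+2}}$, if $r<M$.
2. Each $\mathcal A_a$ contains the centre of $U(\mathfrak{gl}_{M_a})$ and has a cyclic vector in every finite-dimensional simple module [HKRW].

Renumbering is conjugation by an element of $GL_M$, and the automorphisms $t_{bc}(u)\mapsto f(u)t_{bc}(u)$ preserve $\mathcal B(X)$. So we may work with $\mathsf Y_M(\alpha,\beta)$ for $N\ge M$. We use induction on $M$.

Decomposing $L[\alpha]\otimes\mathcal P_{[M]\setminus[r]}$ by Lemma 3.1 gives
$$\mathsf Y_M(\alpha,\beta)=\bigoplus_\gamma\mathsf Y_r(\gamma,\beta)\otimes\mathsf Y_{M-r}(\alpha,\gamma).$$
The sum is over block-dominant $\gamma$ with $\alpha\le\gamma\le\beta$. If $r=M$, only $\gamma=\alpha$ occurs and the second factor is $\mathbb C$.

By Lemma 4.2, $\mathfrak{gl}_r$ and the minors $t_J(u)$ with $J\subset[r]$ act on the first factor in the standard way. By Lemma 4.2 and (6), $\psi_r(t_J(u))$ acts on the second factor as $t_J(u+r)$, and $\mathfrak{gl}_{M-r}$ acts there in the standard way. A Yangian is generated by its Lie algebra and $t_{11}(u)$. So the second factor is a shifted tame module over $\psi_r(Y(\mathfrak{gl}_{M-r}))$, and hence tame. By induction it is cyclic for $\psi_r(\mathcal B(X'))$.

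The first factor is $\bigoplus_\nu\mathcal H_\nu\otimes\bigotimes_aL^{\mathfrak{gl}_{M_a}}_{\nu^a}$, with $\mathcal H_\nu$ formed from the skew datum $(\gamma,\beta)$. The space $\mathcal H_\nu$ is cyclic for $\mathcal B(\zeta)$ by Theorem B. The other factors are cyclic for the $\mathcal A_a$.

Thus each summand indexed by $(\gamma,\nu)$ is cyclic for the algebra generated by the three listed pieces. The quantum determinant $t_{[r]}(u)$ has its coefficients in $\mathcal B(\zeta)$, and its eigenvalue determines $\gamma$ by (7). The centres of the $U(\mathfrak{gl}_{M_a})$ determine $\nu$. So the projections onto the summands lie in the image of $\mathcal B(X)$. The sum of cyclic vectors of the summands is therefore a cyclic vector. ∎
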